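\documentclass{jpsj3}
\usepackage{amsmath}

\begin{document}
\title{Optimal finite-time bounds on the work performed on spin glasses in external fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\inst{}
\abst{
We bound the entire generating function of the work performed on a spin glass when a random longitudinal field is changed in a finite time $T$.
For processes that start on the Nishimori line, the bound holds on any lattice and for any protocol, provided that spins flip one at a time with bounded rates.
It is attained by free spins and is therefore the best possible bound independent of the couplings.
The known identity for the exponentiated work follows as a limiting case, and the known lower bound on the mean work is raised by an extensive term, of order $N/T$ for $N$ spins and slow driving.
One consequence is that work below the known bound is exponentially rare.
For a symmetric distribution of bonds or fields and an increasing field, we also remove the restriction to the Nishimori line for the mean work and its lower tail, and we extend the time-independent bound to systems with longitudinal and transverse fields present together.
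}

\kword{Jarzynski equality, spin glass, gauge symmetry, finite-time thermodynamics}
\maketitle

\section{Introduction}
The Jarzynski equality \cite{J1} and the fluctuation theorem \cite{Crooks} are valid at every driving speed.
For that very reason, they do not say how much is lost when a system is driven quickly.
Our aim is to bring the duration of the process into these relations for spin glasses in external fields, with the best possible constants.

Exact statements on finite-dimensional spin glasses are scarce, and many of them rest on gauge symmetry \cite{HN81,HNbook}.
Ohzeki and Nishimori combined this symmetry with the Jarzynski equality for changes of temperature \cite{ON}.
Ohzeki, Katsuda and Nishimori then treated the work done by external fields \cite{OKN}.
For a random longitudinal field driven from the Nishimori line (NL), they evaluated the average exponentiated work in closed form and obtained a lower bound on the mean work.
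Later studies gave further relations between different distributions of disorder \cite{Yamaguchi} and a fluctuation theorem on the NL \cite{Ohzeki12}.
None of these relations involves the duration.

The cost of finite duration has been studied mainly for the mean work.
Thermodynamic length describes it for slow driving \cite{SB,SC}, and speed limits bound the entropy production in terms of the distance actually travelled by the state and of kinetic quantities such as the activity \cite{SFS,VS}.
Esposito {\it et al.} found the protocol of least mean work for a single two-level system \cite{EKLV}; see also ref.~\citen{Rolandi25}.
For many spins, Rolandi, Abiuso and Perarnau-Llobet showed that interactions can make the dissipation subextensive if the whole system relaxes with one time scale, and they left more realistic relaxation as an open problem \cite{RAP}.
The generating function of work is known to be a R\'enyi divergence \cite{WP}, and fluctuations of the exponentiated work have been optimized numerically in small systems \cite{GD,XG}.
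We are not aware of an earlier sharp finite-time bound on this function for interacting spins.

In this paper we derive such a bound for every real value of the counting parameter.
It shows that, under single-spin-flip dynamics, no spin glass on the NL can be driven more reversibly than optimally driven free spins.
We then show that the bound on the work of ref.~\citen{OKN} has a range of validity much wider than the NL, which includes the Edwards-Anderson model in a uniform field at any temperature.

The plan is as follows.
In \S 2 we define the model and state the main inequality.
It is proved in \S 3, where we also discuss its consequences.
Section 4 treats systems away from the NL and adds a transverse field.
A summary is given in \S 5.

\section{Spin glass in random fields driven in finite time}
\subsection{Model}
We consider $N$ Ising spins on an arbitrary lattice with $N_B$ bonds,
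\begin{equation}
H_{\rm RF}(h)=-\sum_{\langle ij\rangle}J_{ij}\sigma_i\sigma_j-hM,\qquad M=\sum_i\eta_i\sigma_i .
\end{equation}
The quenched variables are independent.
Each $J_{ij}$ is $J$ or $-J$ with probabilities $p$ and $1-p$, and each $\eta_i$ is $1$ or $-1$ with probabilities $q$ and $1-q$.
We write $p/(1-p)={\rm e}^{2\beta_pJ}$ and $q/(1-q)={\rm e}^{2\beta_ph_p}$, and denote the configurational average by $[\cdots]$.
The Hamiltonian is invariant under the gauge transformation $J_{ij}\to J_{ij}\xi_i\xi_j$, $\eta_i\to\eta_i\xi_i$, $\sigma_i\to\sigma_i\xi_i$ with $\xi_i=\pm1$.

The system starts in equilibrium with $H_{\rm RF}(h_0)$ at inverse temperature $\beta$, and the Hamiltonian is brought to $H_{\rm RF}(h_T)$ in a time $T>0$.
The NL condition is $\beta_p=\beta$ and $h_p=h_0$.
We put
\begin{equation}
a=\beta h_0,\qquad b=\beta h_T,\qquad K=\beta J,
\end{equation}
and assume $a<b$.
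On the NL this is no restriction, because the signs of all $\eta_i$ and of the fields can be reversed together.

Between the end points, the Hamiltonian $H(\sigma,t)$ may be any real function of the spins.
It may contain auxiliary many-body terms and may depend on the sample, but there is no feedback from the spin trajectory.
We take it to be piecewise smooth in $t$ with finitely many jumps, which are allowed also at $t=0$ and $t=T$.
The work $W$ is the accumulated change of $H$ at fixed spins.

Let $\sigma^i$ be the configuration $\sigma$ with spin $i$ reversed.
The flip $\sigma\to\sigma^i$ occurs at a rate $w_i(\sigma,t)$, piecewise continuous in $t$, such that
\begin{equation}
w_i(\sigma){\rm e}^{-\beta H(\sigma)}=w_i(\sigma^i){\rm e}^{-\beta H(\sigma^i)},\qquad w_i(\sigma)+w_i(\sigma^i)\le1 .
\label{rates}
\end{equation}
The second condition fixes the unit of time and is an equality for heat-bath dynamics.
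Any bounded rates satisfy it after time is rescaled; for Metropolis rates one replaces $T$ by $2T$.
The average over trajectories is written $\langle\cdots\rangle$.

\subsection{Jarzynski equality and gauge symmetry}
Let $Z(x)$ be the partition function of $H_{\rm RF}(x/\beta)$, and let $\langle\cdots\rangle_x$ be the corresponding thermal average.
The function
\begin{equation}
P_x=\frac{Z(x)}{2^N(2\cosh K)^{N_B}(2\cosh x)^N}
\label{Px}
\end{equation}
is the distribution of the disorder for $\beta_p=\beta$ and $\beta h_p=x$, averaged over all gauge transformations.
Hence a gauge-invariant function $f$ of the disorder satisfies, on the NL,
\begin{equation}
[f]=\sum_{\{J_{ij}\},\{\eta_i\}}P_a\,f .
\label{gauge}
\end{equation}
In particular $[\langle M\rangle_a]=N\tanh a$.
We define
\begin{equation}
W_0=-\frac N\beta\log\frac{\cosh b}{\cosh a},\qquad
G(\lambda)=\left[\langle{\rm e}^{-\lambda\beta(W-W_0)}\rangle\right],
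\end{equation}
and the R\'enyi-type divergence
\begin{equation}
D_\lambda(x|x')=\frac1{\lambda(\lambda-1)}\log\sum_{\{J_{ij}\},\{\eta_i\}}P_x^{1-\lambda}P_{x'}^{\lambda}\ \ge0 .
\end{equation}
Its limit $D_0$ is the Kullback-Leibler divergence.
The results of ref.~\citen{OKN} follow from eq.~(\ref{gauge}) and the Jarzynski equality $\langle{\rm e}^{-\beta W}\rangle=Z(b)/Z(a)$, and read
\begin{equation}
G(1)=1,\qquad \beta[\langle W\rangle]\ge\beta W_0+D_0(a|b)\ge\beta W_0 .
\label{OKNres}
\end{equation}

\subsection{Work performed in finite time}
Fix a real number $\lambda$.
Put $S_\mu(y)=\sinh(\mu y)/\mu$, with $S_0(y)=y$.
For $A\le B$ we define
\begin{equation}
g(A,\phi,B)=\frac{S_{1-\lambda}(\phi-A)\,S_\lambda(B-\phi)}{\cosh\phi\,\cosh x},\qquad
{\cal E}(A,B)=\max_\phi g(A,\phi,B),
\label{defg}
\end{equation}
where $x=(1-\lambda)A+\lambda B$.
From ${\cal E}$ we form a weighted area and its Legendre transform,
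\begin{equation}
\Omega(E)=\iint_{a<A<B<b,\ {\cal E}(A,B)<E}\frac{{\rm d}A\,{\rm d}B}{\cosh^2x},\qquad
s_\lambda(T)=\max_{E\ge0}\{\Omega(E)-ET\}.
\label{defs}
\end{equation}
The quantity $s_\lambda(T)$ is strictly positive and depends only on $\lambda$, $T$, $a$ and $b$.
For a maximizing $E$, we define $B_0$ and $A_T$ in $(a,b)$ by ${\cal E}(a,B_0)={\cal E}(A_T,b)=E$, and set
\begin{equation}
x_0=(1-\lambda)a+\lambda B_0,\qquad x_T=(1-\lambda)A_T+\lambda b .
\end{equation}

Our main result, proved in \S 3, is that on the NL, for every lattice, every protocol and every real $\lambda\ne0,1$,
\begin{equation}
\frac{\log G(\lambda)}{\lambda(\lambda-1)}\ \ge\ Ns_\lambda(T)+D_\lambda(x_0|x_T).
\label{main}
\end{equation}
Equality holds for $J=0$ and heat-bath dynamics under a protocol given in \S\ref{sec:free}.
Thus $s_\lambda(T)$ cannot be replaced by any larger constant independent of the couplings.

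Equation (\ref{main}) bounds $G$ from above for $0<\lambda<1$ and from below otherwise.
Letting $\lambda\to1$ from the two sides returns the identity $G(1)=1$.
The case $\lambda=0$ is
\begin{equation}
\beta[\langle W\rangle]\ \ge\ \beta W_0+Ns_0(T)+D_0(a|A_T).
\label{mean}
\end{equation}

The size of the new term is set by the thermodynamic length of one spin,
\begin{equation}
\Lambda=\theta(b)-\theta(a),\qquad \theta(x)=\arctan(\sinh x).
\end{equation}
For fixed $\lambda$, $a$ and $b$ we have $s_\lambda(T)=\Lambda^2/(T+O(1))$ as $T\to\infty$.
At $\lambda=1/2$ the result is elementary for all $T$.
If $\delta\in(0,\Lambda/2)$ is the root of $2\delta+T\sin\delta=\Lambda$, then
\begin{equation}
G(1/2)\le\left(\cos\delta\ {\rm e}^{-T\sin^2(\delta/2)}\right)^N\le\exp\left(-\frac{N\Lambda^2}{4(T+2)}\right),
\label{half}
\end{equation}
and the first inequality is attained.

\section{Finite-time form of the Jarzynski equality}
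We follow the time derivative of an exponentially weighted norm.
This device is borrowed from the work of Gross on hypercontractivity \cite{Gross} and of Davies on heat kernels \cite{Davies}.
Here the exponent is chosen so that $\partial_tH$ drops out, and what remains is an inequality for a single site.

\subsection{Properties of the single-site function}\label{sec:site}
Besides $(A,B)$ we use the coordinates
\begin{equation}
m=\tanh x,\qquad z=B-A,
\end{equation}
so that $A=x-\lambda z$ and $B=x+(1-\lambda)z$.
We write ${\cal E}(m,z)$ for the same function in these coordinates.

Let $z>0$.
The function $g$ is positive exactly when $A<\phi<B$.
The logarithmic derivative $C_\mu(y)=S_\mu'(y)/S_\mu(y)=\mu\coth\mu y$ decreases strictly for $y>0$, diverges at $y=0$ and exceeds $|\mu|$.
The maximum in eq.~(\ref{defg}) is therefore taken at the unique root $\phi\in(A,B)$ of
\begin{equation}
C_{1-\lambda}(\phi-A)-C_\lambda(B-\phi)-\tanh\phi=0 .
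\label{stat}
\end{equation}
The left-hand side has a negative derivative in $\phi$ and positive derivatives in $A$ and $B$.
Hence the root is a smooth increasing function of $A$ and $B$.
Since $g$ is stationary in $\phi$,
\begin{equation}
\begin{split}
\partial_A\log{\cal E}&=-C_{1-\lambda}(\phi-A)-(1-\lambda)m<0,\\
\partial_B\log{\cal E}&=C_\lambda(B-\phi)-\lambda m>0 .
\end{split}
\label{dE}
\end{equation}

At fixed $z$ we have $\partial_x=\partial_A+\partial_B$.
With $n=\tanh\phi$, eqs.~(\ref{stat}) and (\ref{dE}) give $\partial_m{\cal E}=-{\cal E}(m+n)/(1-m^2)$.
A second differentiation yields
\begin{equation}
\partial_m^2{\cal E}=-{\cal E}\,\frac{(1-n^2)(1+\partial_x\phi)}{(1-m^2)^2}<0 .
\label{concave}
\end{equation}
Thus ${\cal E}(m,z)$ is concave in $m$ for every real $\lambda$.
This fact will exclude any gain from correlations between the spins.

\subsection{Inequality for a specific configuration}
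Let $z(t)>0$ be any continuously differentiable function on $[0,T]$, with end values $z_0$ and $z_T$.
We show that, for every sample and every $\lambda\neq0,1$,
\begin{multline}
\frac1{\lambda(1-\lambda)}\log\frac{Z(a)\,\langle{\rm e}^{-\lambda\beta W}\rangle}{Z(a+\lambda z_0)^{1-\lambda}\,Z(b-(1-\lambda)z_T)^\lambda}\\
\le N\int_0^T{\rm d}t\,\sup_{|m|<1}\{\dot z\,m+{\cal E}(m,z)\}.
\label{sample}
\end{multline}

To prove eq.~(\ref{sample}), let $W_t$ be the work done up to time $t$, and put
\begin{equation}
\rho(\sigma,t)=Z(a)\langle{\rm e}^{-\lambda\beta W_t}\delta_{\sigma(t),\sigma}\rangle>0,\qquad u=\rho\,{\rm e}^{\beta H}.
\end{equation}
Initially $u=1$.
The master equation and detailed balance give
\begin{equation}
\partial_t\log\rho=\sum_iw_i(\sigma)\left(\frac{u(\sigma^i)}{u(\sigma)}-1\right)-\lambda\beta\,\partial_tH .
\end{equation}
We now introduce
\begin{equation}
\psi=\left(\rho\,{\rm e}^{\lambda\beta H}\right)^{1/(1-\lambda)}{\rm e}^{\lambda zM}={\rm e}^{-\beta H+\lambda zM}\,u^{1/(1-\lambda)},\qquad \Psi=\sum_\sigma\psi .
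\label{psi}
\end{equation}
A jump $\Delta H$ multiplies $\rho$ by ${\rm e}^{-\lambda\beta\Delta H}$, so $\psi$ is continuous across jumps.
Between jumps,
\begin{equation}
\partial_t\log\psi=\lambda\dot zM+\frac1{1-\lambda}\sum_iw_i(\sigma)\left(\frac{u(\sigma^i)}{u(\sigma)}-1\right).
\label{dpsi}
\end{equation}

For each site $i$ we group the configurations into pairs $\{\sigma,\sigma^i\}$, and label the two members by $\eta_i\sigma_i=\pm1$.
For one such pair we write
\begin{equation}
\psi_\pm=Q\,\frac{{\rm e}^{\pm y}}{2\cosh y},\qquad
w_{\mp\to\pm}=\nu\,\frac{{\rm e}^{\pm\varphi}}{2\cosh\varphi}.
\end{equation}
Here $2\varphi=\beta(H_--H_+)$ is arbitrary, and $0\le\nu\le1$ by eq.~(\ref{rates}).
Put
\begin{equation}
A'=y-\lambda z,\quad B'=A'+z,\quad \alpha=(1-\lambda)(\varphi-A'),\quad\omega=\lambda(B'-\varphi).
\end{equation}
Then $\varphi-y=\alpha-\omega$, and eq.~(\ref{psi}) gives $u_+/u_-={\rm e}^{-2\alpha}$.
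The flips within this pair contribute to $\dot\Psi$ the amount
\begin{equation}
\begin{split}
\frac{Q\nu}{1-\lambda}\,\frac{{\rm e}^{\varphi-y}({\rm e}^{-2\alpha}-1)+{\rm e}^{y-\varphi}({\rm e}^{2\alpha}-1)}{4\cosh y\cosh\varphi}
&=\frac{Q\nu}{1-\lambda}\,\frac{\sinh\alpha\,\sinh\omega}{\cosh y\cosh\varphi}\\
&=\lambda Q\nu\,g(A',\varphi,B').
\end{split}
\end{equation}
Adding the first term of eq.~(\ref{dpsi}), we obtain
\begin{equation}
\frac{\dot\Psi}\lambda=\sum_i\sum_{\rm pairs}Q\left\{\dot z\tanh y+\nu\,g(A',\varphi,B')\right\}.
\label{pairs}
\end{equation}
Since ${\cal E}\ge0$, we have $\nu g\le{\cal E}(\tanh y,z)$.
For each $i$ the weights $Q$ sum to $\Psi$.
Therefore $\lambda^{-1}\log(\Psi(T)/\Psi(0))$ is at most the right-hand side of eq.~(\ref{sample}).

The initial value is $\Psi(0)=Z(a+\lambda z_0)$.
After the last change of the Hamiltonian,
\begin{equation}
\rho=\psi^{1-\lambda}\left({\rm e}^{-\beta H_{\rm RF}(h_T)-(1-\lambda)z_TM}\right)^\lambda .
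\label{holder}
\end{equation}
H\"older's inequality gives $\sum_\sigma\rho\le\Psi(T)^{1-\lambda}Z(b-(1-\lambda)z_T)^\lambda$ for $0<\lambda<1$, and the reverse inequality for $\lambda<0$ or $\lambda>1$.
The prefactor $1/[\lambda(1-\lambda)]$ changes sign accordingly.
As $\sum_\sigma\rho=Z(a)\langle{\rm e}^{-\lambda\beta W}\rangle$, eq.~(\ref{sample}) follows.

The function ${\cal E}$ extends continuously in $(\lambda,m,z)$ to $m=\pm1$.
We may thus let $\lambda\to0$ at fixed $z(t)$, which gives
\begin{equation}
\beta\langle W\rangle\ge-\log\frac{Z(b-z_T)}{Z(a)}-z_0\langle M\rangle_a-N\int_0^T{\rm d}t\,\sup_{|m|<1}\{\dot z\,m+{\cal E}(m,z)\},
\label{sample0}
\end{equation}
with ${\cal E}$ taken at $\lambda=0$.

\subsection{Optimal weight and configurational average}
We now choose $z(t)$.
The function ${\cal E}$ vanishes on the diagonal $A=B$ and is monotonic by eq.~(\ref{dE}).
For $0<E<{\cal E}(a,b)$, the level set ${\cal E}=E$ in the triangle $a\le A\le B\le b$ is therefore an increasing curve from $(a,B_0)$ to $(A_T,b)$.
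We move along it according to
\begin{equation}
\dot A=\cosh^2x\ \partial_B{\cal E},\qquad \dot B=-\cosh^2x\ \partial_A{\cal E}.
\label{flow}
\end{equation}
The time needed is
\begin{equation}
\int_a^{A_T}\frac{{\rm d}A}{\cosh^2x\ \partial_B{\cal E}}=\Omega'(E),
\label{time}
\end{equation}
where the equality follows by differentiating eq.~(\ref{defs}).

Near the diagonal, ${\cal E}=z^2(1+O(z))/(4\cosh^2A)$.
Hence
\begin{equation}
\Omega(E)=2\Lambda\sqrt E+O(E).
\label{smallE}
\end{equation}
This proves $s_\lambda(T)>0$ and the large-$T$ behavior stated in \S 2.
At the other end, $\Omega'(E)\to0$ as $E\to{\cal E}(a,b)$, and $\Omega$ is constant beyond this value.
The maximum in eq.~(\ref{defs}) is thus taken at an interior point with $\Omega'(E)=T$.
For that $E$, the motion (\ref{flow}) lasts exactly $T$.

We use $z(t)=B(t)-A(t)$ from this motion in eq.~(\ref{sample}).
Then $a+\lambda z_0=x_0$ and $b-(1-\lambda)z_T=x_T$.
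Equation (\ref{flow}) implies $\dot z=-\partial_m{\cal E}$ at $m(t)=\tanh x(t)$.
By the concavity (\ref{concave}), the supremum in eq.~(\ref{sample}) is attained at $m(t)$, and the integral equals $ET+\int m\,{\rm d}z$.

Let us close the path along the sides of the triangle.
The form $m\,{\rm d}z$ integrates to $\lambda^{-1}\log(\cosh x_0/\cosh a)$ from $(a,a)$ to $(a,B_0)$, and to $(1-\lambda)^{-1}\log(\cosh x_T/\cosh b)$ from $(A_T,b)$ to $(b,b)$.
It vanishes on the diagonal.
The closed path runs clockwise around the region in eq.~(\ref{defs}), and ${\rm d}m\wedge{\rm d}z={\rm d}A\wedge{\rm d}B/\cosh^2x$.
Green's theorem therefore gives
\begin{equation}
ET+\int m\,{\rm d}z+\frac1\lambda\log\frac{\cosh x_0}{\cosh a}+\frac1{1-\lambda}\log\frac{\cosh x_T}{\cosh b}=ET-\Omega(E)=-s_\lambda(T).
\label{green}
\end{equation}
In terms of
\begin{equation}
Y(x)=\frac{Z(x)}{Z(a)}\left(\frac{\cosh a}{\cosh x}\right)^N,
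\end{equation}
eq.~(\ref{sample}) becomes
\begin{equation}
\frac1{\lambda(1-\lambda)}\log\frac{\langle{\rm e}^{-\lambda\beta(W-W_0)}\rangle}{Y(x_0)^{1-\lambda}\,Y(x_T)^\lambda}\le-Ns_\lambda(T).
\label{sampleopt}
\end{equation}
So far nothing has been assumed about the distribution of the disorder.

Equation (\ref{sampleopt}) bounds $\langle{\rm e}^{-\lambda\beta(W-W_0)}\rangle$ by a gauge-invariant quantity, even if the protocol itself is not gauge covariant.
On the NL we use $Y(x)=P_x/P_a$ and eq.~(\ref{gauge}) to find
\begin{equation}
\left[Y(x_0)^{1-\lambda}Y(x_T)^\lambda\right]=\sum_{\{J_{ij}\},\{\eta_i\}}P_{x_0}^{1-\lambda}P_{x_T}^\lambda .
\end{equation}
This proves eq.~(\ref{main}).
The same steps applied to eq.~(\ref{sample0}) prove eq.~(\ref{mean}), with the third term of eq.~(\ref{green}) read as $z_0\tanh a$.

\subsection{Attainment by free spins}\label{sec:free}
Let $\phi(t)$ be the root of eq.~(\ref{stat}) along the motion (\ref{flow}).
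Consider $J=0$ with heat-bath rates, and the protocol that jumps from $a$ to $\phi(0)$, follows $\beta h(t)=\phi(t)$, and finally jumps to $b$.
The spins are independent, so $\psi\propto{\rm e}^{y(t)M}$.
Equation (\ref{dpsi}) shows that $A'=y-\lambda z$ starts at $a$ and obeys
\begin{equation}
\dot A'=S_{1-\lambda}(\phi-A')\,\frac{\cosh(\lambda\phi+(1-\lambda)A')}{\cosh\phi}.
\end{equation}
Inserting eq.~(\ref{dE}) into eq.~(\ref{flow}), we find the same equation for $A$.
Hence $A'=A$ and $y=x$ at all times.
Every bracket in eq.~(\ref{pairs}) then takes its largest possible value.
The two functions in the H\"older step (\ref{holder}) are both proportional to ${\rm e}^{x_TM}$, and $D_\lambda=0$ for $J=0$.
Equation (\ref{main}) is thus an equality.

The constant $s_0(T)$ in eq.~(\ref{mean}) is optimal as well.
The above protocols increase monotonically, so $|\beta W|\le N(b-a)$.
The left-hand side of eq.~(\ref{main}) then differs from $\beta[\langle W\rangle]-\beta W_0$ by $O(\lambda)$ uniformly over these protocols.
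Moreover $s_\lambda(T)$ is continuous in $\lambda$, since ${\cal E}$ is continuous and its level sets have zero area.
At $\lambda=0$ one finds ${\cal E}=(n-m)^2/(1-n^2)$, which is the constant of motion in the single-spin solution of Esposito {\it et al.} \cite{EKLV}

For $J=0$, $W_0$ is the free-energy difference, and the protocol is still free to switch on arbitrary interactions at intermediate times.
Equation (\ref{mean}) says that they never lower the dissipation below the optimum for independent spins.
This answers the question of ref.~\citen{RAP} for Ising spins under the dynamics (\ref{rates}).
At any driving speed, the collective advantage found there for global relaxation is absent.

\subsection{Closed form and rare events}
At $\lambda=1/2$ we have $x=(A+B)/2$, and $g$ can be written as
\begin{equation}
g=2\left(\frac{\cosh(z/2)}{\cosh x}\cos\theta(\phi)+\tanh x\,\sin\theta(\phi)-1\right).
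\end{equation}
Its maximum is ${\cal E}=2(\sec\delta-1)$, where
\begin{equation}
\tan\delta=\frac{\sinh(z/2)}{\cosh x},\qquad\text{equivalently}\qquad 2\delta=\theta(B)-\theta(A).
\end{equation}
Since $\cosh A\cosh B=\cosh^2x\,\sec^2\delta$, the measure in eq.~(\ref{defs}) is $\sec^2\delta\,{\rm d}\theta(A)\,{\rm d}\theta(B)$.
Therefore
\begin{equation}
\Omega=2\int_0^\delta(\Lambda-2\delta')\sec^2\delta'\,{\rm d}\delta'=2(\Lambda-2\delta)\tan\delta-4\log\cos\delta .
\end{equation}
The maximum of $\Omega-ET$ occurs at $\Lambda=2\delta+T\sin\delta$, and
\begin{equation}
s_{1/2}(T)=2T(1-\cos\delta)-4\log\cos\delta\ \ge\ T\sin^2\delta+2\delta^2\ \ge\ \frac{\Lambda^2}{T+2}.
\end{equation}
The last step is the Cauchy-Schwarz inequality.
This proves eq.~(\ref{half}).

Markov's inequality now gives, for the joint distribution of samples and trajectories,
\begin{equation}
{\rm Prob}(W\le W_0)\le\exp\left(-\frac{N\Lambda^2}{4(T+2)}\right).
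\label{tail}
\end{equation}
The same argument applied to $G(1)=1$ yields only the trivial bound of unity.

Equation (\ref{half}) also limits the use of the exponentiated work as an estimator.
Let $X$ be the mean of ${\rm e}^{-\beta(W-W_0)}$ over $L$ runs, each on a newly drawn sample, so that its expectation is one.
The square root is subadditive, and hence ${\rm Prob}(X\ge1/2)\le\sqrt{2L}\,G(1/2)$.
For $X$ to reach half its expectation with probability at least $1/2$, one therefore needs
\begin{equation}
L\ge\frac18\exp\left(\frac{N\Lambda^2}{2(T+2)}\right).
\end{equation}
Exponential sampling costs have been argued for before \cite{J06,OKN}.
This bound shows that no design of the protocol avoids them in the present classical process.

\subsection{Effect of the interactions}
The divergence in eq.~(\ref{main}) has an explicit extensive lower bound.
Choose $N_D$ bonds without common sites; on a hypercubic lattice with even sides one can take $N_D=N/2$.
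The signs of $J_{ij}\eta_i\eta_j$ on these bonds are gauge invariant.
Under $P_x$ they are thus independent, with mean $\tanh K\tanh^2x$.
Summing over all other variables can only reduce $D_\lambda$, by H\"older's inequality.
Hence
\begin{equation}
D_\lambda(x|x')\ge N_D\,d_\lambda ,
\end{equation}
where $d_\lambda$ is the same divergence for two binary variables with means $\tanh K\tanh^2x$ and $\tanh K\tanh^2x'$.
It is positive whenever $J\ne0$ and $|x|\ne|x'|$.
With Pinsker's inequality, eq.~(\ref{mean}) becomes
\begin{equation}
\beta[\langle W\rangle]\ge\beta W_0+Ns_0(T)+\frac{N_D}2\tanh^2K\left(\tanh^2A_T-\tanh^2a\right)^2 .
\end{equation}

The stronger form of eq.~(\ref{OKNres}), which keeps $D_0(a|b)$, is also improved by an extensive amount.
At $\lambda=0$ we have $g=(\tanh\phi-\tanh A)(B-\phi)\le z^2/4$.
For a constant $z$, eq.~(\ref{sample0}) then reads
\begin{equation}
\beta\langle W\rangle+\log\frac{Z(b)}{Z(a)}\ge\log\frac{Z(b)}{Z(b-z)}-z\langle M\rangle_a-\frac{NTz^2}4 .
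\label{constz}
\end{equation}
If the coordination number is at most $d$, there are at least $N/(d+1)$ mutually non-adjacent sites.
Conditioning on the remaining spins shows that the variance of $M$ is at least $N\chi$ for all $x\in[a,b]$, where
\begin{equation}
\chi^{-1}=(d+1)\cosh^2\big(dK+\max(|a|,|b|)\big).
\end{equation}
For $0<z\le b-a$, the right-hand side of eq.~(\ref{constz}) is therefore at least $N\{\chi z(b-a-z)-Tz^2/4\}$.
Optimizing over $z$ and averaging on the NL, we obtain
\begin{equation}
\beta[\langle W\rangle]\ge\beta W_0+D_0(a|b)+\frac{N\chi^2(b-a)^2}{T+4\chi}.
\end{equation}

\section{Spin glass away from the Nishimori line}
In this section $\beta$ is arbitrary and the field increases, $0\le a<b$.
We assume one of the following conditions.
\begin{itemize}
\item[(i)] The fields are symmetric, $q=1/2$, and the $J_{ij}$ are arbitrary real numbers independent of $\{\eta_i\}$.
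\item[(ii)] The bonds are symmetric, $p=1/2$, and $q$ is arbitrary.
\end{itemize}
Case (ii) with $q=1$ is the Edwards-Anderson model in a uniform field.

\subsection{Work performed by longitudinal and transverse fields}
We replace $\sigma_i$ by the Pauli matrix $\sigma_i^z$, add the term $-\Gamma\sum_i\sigma_i^x$ to $H_{\rm RF}$, and write $Z(x,\Gamma)$ for the partition function.
As shown below,
\begin{equation}
\left[\frac{Z(x,\Gamma')}{Z(a,\Gamma)}\right]\le\left(\frac{\cosh x}{\cosh a}\right)^N\qquad(0\le a<x,\quad 0\le\Gamma'\le\Gamma).
\label{ratio}
\end{equation}
Consider a unitary evolution from the canonical state at $(h_0,\Gamma_0)$ to the Hamiltonian at $(h_T,\Gamma_T)$, with the work defined by energy measurements at both ends.
The quantum Jarzynski equality \cite{Kurchan,Tasaki} states that $\langle{\rm e}^{-\beta W}\rangle=Z(b,\Gamma_T)/Z(a,\Gamma_0)$.
For $0\le\Gamma_T\le\Gamma_0$, eq.~(\ref{ratio}) and Jensen's inequality then give
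\begin{equation}
\left[\langle{\rm e}^{-\beta W}\rangle\right]\le\left(\frac{\cosh\beta h_T}{\cosh\beta h_0}\right)^N,\qquad [\langle W\rangle]\ge W_0 .
\end{equation}
The bound $W_0$ thus holds at all temperatures and with both fields present.

To prove eq.~(\ref{ratio}), we first note that the ratio is gauge invariant.
In case (ii), a uniformly random gauge transformation makes $\{\eta_i\}$ symmetric and independent of $\{J_{ij}\}$.
It is therefore enough to treat case (i) at fixed couplings.

The Suzuki-Trotter formula \cite{Suzuki} expresses $Z(x,\Gamma)$ as a limit of finite sums
\begin{equation}
\sum_{\rm paths}c(\Gamma)\prod_i{\rm e}^{x\eta_i\bar\sigma_i}.
\label{trotter}
\end{equation}
Here $\bar\sigma_i\in[-1,1]$ is the imaginary-time average of spin $i$.
The weights $c(\Gamma)$ are non-negative, non-decreasing in $\Gamma\ge0$, and independent of $x$ and $\eta$.
Put $\kappa=\tanh a/\tanh x\in[0,1)$.
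For $-1\le v\le1$,
\begin{equation}
\frac{\cosh xv+\kappa\sinh xv}{\cosh x}\le\frac{{\rm e}^{av}}{\cosh a}.
\label{twopoint}
\end{equation}
Indeed, the left-hand side minus the right-hand side, $F(v)$, vanishes at $v=\pm1$ and satisfies $F''>x^2F$.
It therefore has no positive maximum.

We define a matrix acting on functions of $\eta$ by
\begin{equation}
R(\eta,\eta')=\prod_i\frac{1+\kappa\eta_i\eta_i'}2,
\end{equation}
and put $f(\eta)=Z(x,\Gamma')/(\cosh x)^N$.
Applying eq.~(\ref{twopoint}) to each factor in eq.~(\ref{trotter}), with $v=\eta_i\bar\sigma_i$, gives
\begin{equation}
(Rf)(\eta)\le\frac{Z(a,\Gamma)}{(\cosh a)^N}.
\end{equation}
Equation (\ref{ratio}) now follows from
\begin{equation}
\Phi(f)=\sum_\eta\frac{f(\eta)}{(Rf)(\eta)}\le2^N\qquad(f\ge0,\ f\not\equiv0).
\label{LM}
\end{equation}

Equation (\ref{LM}) is a special case of the maximum diversity theorem of Leinster and Meckes \cite{LM}, and we recall the argument.
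The function $\Phi$ is homogeneous of degree zero and has a maximizer with $\sum f=1$.
At every $\eta$ in the support of this maximizer, stationarity requires
\begin{equation}
\frac1{(Rf)(\eta)}=\sum_{\eta'}R(\eta,\eta')\frac{f(\eta')}{(Rf)(\eta')^2}.
\end{equation}
Choose $\eta$ where $Rf$ is smallest on the support.
As all entries of $R$ are positive, the right-hand side is strictly smaller than the left unless $Rf$ is constant on the support.
So $Rf$ is constant there, and $\Phi=1/\sum fRf$.
Finally, $R$ is symmetric and positive semidefinite, and the constant function is an eigenvector with eigenvalue one.
Hence $\sum fRf\ge2^{-N}$, which proves eq.~(\ref{LM}).

\subsection{Finite-time bound at any temperature}
We return to the classical dynamics of \S 2.
For $0<\lambda<1$, both $x_0$ and $x_T$ exceed $a$.
Equation (\ref{ratio}) with $\Gamma=\Gamma'=0$ gives $[Y(x_0)]\le1$ and $[Y(x_T)]\le1$.
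Averaging eq.~(\ref{sampleopt}) with the help of H\"older's inequality, we obtain
\begin{equation}
G(\lambda)\le{\rm e}^{-N\lambda(1-\lambda)s_\lambda(T)}\qquad(0<\lambda<1).
\end{equation}
Jensen's inequality and the limit $\lambda\to0$ then give
\begin{equation}
\beta[\langle W\rangle]\ge\beta W_0+Ns_0(T).
\end{equation}
These constants are again optimal, by \S\ref{sec:free}.
Equations (\ref{half}) and (\ref{tail}) remain valid too, and so they apply inside a spin-glass phase wherever one exists.

The condition that the field increases cannot simply be dropped.
For $q=1/2$ and $b=0<a$, we have $[Z(a)/Z(0)]=(\cosh a)^N$.
Jensen's inequality then gives $G(1)>1$ unless $Z(a)$ is independent of $\eta$.

\section{Summary}
We have derived a finite-time inequality for the generating function of the work performed on a spin glass by a longitudinal field.
On the NL it holds for all real $\lambda$, all lattices and all protocols under single-spin-flip dynamics, and free spins attain it.
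It contains the identity of ref.~\citen{OKN}, raises the bound on the mean work by an extensive amount, and shows that work below the earlier bound is exponentially rare.
For symmetric bonds or fields and an increasing field, the bounds on the mean work and its lower tail hold at every temperature.
Their time-independent part survives in a transverse field.

Some questions remain open.
Our constants are optimal among bounds independent of the couplings, but we have not determined the least work for a given $J\ne0$.
Cluster updates are outside the scope of eq.~(\ref{rates}).
We have also found no sharp finite-time term for unitary evolution, so the identities of ref.~\citen{OKN} for quantum annealing are not refined here.

\end{document}
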